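# Jordan groups of limit type, and a closed permutation group with no maximal-closed overgroup

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Adeleke–Macpherson classification of infinite primitive Jordan groups has three "limit" cases, in which no invariant structure is specified. We show that every group in these cases preserves an explicit, first-order axiomatised structure. Limits of betweenness relations and limits of D-relations both yield a ternary relation governed by four universal axioms. We then construct a proper closed subgroup of Sym(ℕ) that lies in no maximal-closed subgroup. This answers a question posed by Macpherson and Neumann in 1990.

## 1. Introduction

Let $G$ be a permutation group on an infinite set $\Omega$. Write $G[Y]$ for the pointwise stabiliser of $\Omega\setminus Y$. The set $Y$ is a *Jordan set* if $|Y|>1$ and $G[Y]$ is transitive on $Y$. It is *improper* if $|\Omega\setminus Y|=k$ is finite and $G$ is $(k+1)$-transitive. A *Jordan group* is a transitive group with a proper Jordan set. A group is *2-primitive* if it is transitive and each stabiliser $G_a$ is primitive on $\Omega\setminus\{a\}$.

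### Previous results

We use the following theorem, which is the best general result known.

**Theorem (Adeleke–Macpherson [3]).** *An infinite primitive Jordan group that is not highly transitive preserves a nontrivial structure of one of these kinds:*

1. *a linear order, linear betweenness relation, circular order or separation relation;*
2. *a semilinear order, betweenness relation, C-relation or D-relation;*
3. *a Steiner system;*
4. *a limit of betweenness relations, of D-relations or of Steiner systems.*

Cases 1–3 supply an invariant relation. Case 4 supplies only a chain of subsets, which need not be invariant.

Later work on case 4 has concerned examples. The first are due to Adeleke [1, 2] and Johnson [12]. Bhattacharjee–Macpherson [9] and Almazaydeh–Macpherson [8] built ω-categorical examples $M_B$ and $M_D$ from trees of B-sets and trees of D-sets. Bradley-Williams and Truss [11] built $2^{\aleph_0}$ further examples.

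Question 3 of [11] asks whether a tree of B-sets can be recovered from *every* group preserving a limit of betweenness relations. The problem of replacing case 4 by invariant, explicitly axiomatised structures is raised in [8, §1] and [7, §2].

A proper closed subgroup of Sym(ℕ) is *maximal-closed* if it lies in no other proper closed subgroup. Many examples are known [6, 7, 10, 13]. Macpherson and Neumann [14, Question 7.7] asked whether every proper closed subgroup lies in one. The question is repeated in [10, Question 5.9] and recorded as open in [6].

### The structures

Two sets *overlap* if they meet and neither contains the other.

Consider a family $T$ of proper subsets of $\Omega$, called *nodes*, each partitioned into at least three *classes*. A node *separates* a set if it contains the set and puts its points in distinct classes. Write $Y\preceq Z$ if every class of $Z$ is a union of classes of $Y$. Thus lower nodes are larger sets. Let $\overline Y$ be the set of classes of $Y$.

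We call $T$ a **tree of partitions** if the following hold.

- **(T1)** If $Z\subseteq Y$, then $Y\preceq Z$ or $Z$ lies in a class of $Y$.
- **(T2)** If $Y,Z$ overlap, then $Y\cup Z=P\cup Q$ for a class $P$ of $Y$ and a class $Q$ of $Z$. Moreover, $Y\cup Z$ is a node and $Y\cup Z\preceq Y,Z$.
- **(T3)** Every finite set is separated by a node.
- **(T4)** Every node overlaps another node.

A node is *branching* if it is the union of two overlapping nodes. Define
$$L_T(x;y,z)\iff\text{some node omits $x$ and separates $\{y,z\}$.}$$

For a ternary relation $L$ and triples of distinct points, write $xyz\equiv x'y'z'$ if the coordinatewise map is an $L$-isomorphism. We then say that the triples have the same *type*. We call $L$ an **L-relation** if it satisfies the following universal axioms.

- **(L1)** If $L(x;y,z)$, then $x,y,z$ are distinct, $L(x;z,y)$ and $\neg L(y;x,z)$.
- **(L2)** If $L(x;y,z)$, then $L(w;y,z)$ or $L(x;w,z)$ or $L(x;y,w)$.
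- **(L3)** If $y\ne y'$, $\neg L(x;y,y')$, $L(x;y,z)$ and $L(x;y',z)$, then $xyy'\equiv zyy'$.
- **(L4)** If in addition $z'\ne z$, $L(x;y,z')$ and $L(x;y',z')$, then $yzz'\equiv y'zz'$.

If $L(x;y,z)$, we call $x$ the *middle* of the triple. An L-set is *total* if every triple of distinct points has a middle.

A **Steiner tower** of rank $n$ assigns a set $\langle A\rangle$, called a *flat*, to each $n$-subset $A$, so that:

- **(S1)** $A\subsetneq\langle A\rangle\subsetneq\Omega$;
- **(S2)** $A'\subseteq\langle A\rangle$ implies $\langle A'\rangle\subseteq\langle A\rangle$;
- **(S3)** if $|A\cap A'|=n-1$, then one of $\langle A\rangle,\langle A'\rangle$ contains the other.

These are first-order axioms for the $(n+1)$-ary relation $x\in\langle A\rangle$.

### New results

**Theorem A.** *In case 4 of the Adeleke–Macpherson theorem, the group preserves a tree of partitions $T$ (and hence the nonempty L-relation $L_T$), a Steiner tower of rank at least 3, or a nontrivial Steiner system.*

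**Theorem B.** *Let $G$ be an infinite Jordan group that is 2-primitive but not 3-transitive. Suppose it preserves no circular order and no nontrivial D-relation. Then there is a tree of partitions $T$, invariant under the normaliser of $G$, with these properties.*

1. *$(T,\preceq)$ is a lower semilinear order with a branching node strictly below every node.*
2. *Each node $Y$ is a Jordan set, and its partition is the greatest proper congruence of $G[Y]$.*
3. *If $Y$ is branching, then $G[Y]$ is 2-transitive on $\overline Y$, and $T$ determines a nontrivial B-relation or a proper D-relation on $\overline Y$.*
4. *The branching nodes and their partitions are uniformly definable in $(\Omega,L_T)$.*

For a limit of betweenness relations, Proposition 6.1 shows that $T$ recovers all sufficiently large sets of the given chain, together with their betweenness relations. This answers Question 3 of [11], where we do not require the B-sets to have positive type.

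**Theorem C.** *For every tree of partitions, $L_T$ is an L-relation. For $T$ as in Theorem B, the finite substructures of $(\Omega,L_T)$ are, up to isomorphism, either all finite L-sets or all finite total L-sets.*

**Theorem D.** *There are proper closed subgroups $G_0<G_1<G_2<\cdots$ of $\mathrm{Sym}(\mathbb N)$ such that every proper closed subgroup containing $G_0$ lies in some $G_n$. Consequently, $G_0$ lies in no maximal-closed subgroup.*

Overlapping Jordan sets and their congruences are basic tools of [3, 4], and overlap components are familiar from the modular decomposition of graphs. The main new step is Lemma 4.3. The strategy of controlling overgroups through the classification comes from [7, 10, 13].

## 2. Preliminaries

We use two elementary facts.

- **(J1)** A union of Jordan sets with connected intersection graph is a Jordan set.
- **(J2)** Let $Z$ be a Jordan set, and consider a $G[Z]$-invariant equivalence relation on a superset of $Z$. A class meeting both $Z$ and its complement is $G[Z]$-invariant, so contains $Z$. Hence $Z$ lies in one class or is a union of classes.

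We recall the standard treelike relations [5]. Such a relation is *nontrivial* if it holds for some tuple of distinct points.

A *B-relation* is symmetric in its last two arguments and satisfies
$$B(x;y,z)\wedge B(y;x,z)\leftrightarrow x=y,\qquad B(x;y,z)\to B(x;y,w)\vee B(x;w,z).$$
The classes of the equivalence relation $\neg B(x;\cdot,\cdot)$ on the points other than $x$ are the *branches* at $x$. The points between $y$ and $z$ are linearly ordered by $s\le t\iff B(s;y,t)$. A *betweenness relation* also satisfies
$$\neg B(x;y,z)\to\exists w\ne x\,\big(B(w;x,y)\wedge B(w;x,z)\big).\tag{B4}$$

A *C-relation* is symmetric in its last two arguments and satisfies
$$C(x;y,z)\to\neg C(y;x,z),\quad C(x;y,z)\to C(x;w,z)\vee C(w;y,z),\quad x\ne y\to C(x;y,y).$$

A *D-relation* is symmetric within and between its two pairs, holds for $(x,y;z,z)$ when $z\notin\{x,y\}$, and satisfies
$$D(x,y;z,w)\to\neg D(x,z;y,w),\qquad D(x,y;z,w)\to D(u,y;z,w)\vee D(x,y;z,u).$$
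It is *proper* if for all distinct $x,y,z$ there is $t\ne z$ with $D(x,y;z,t)$.

A family of subsets of $X$ is *cross-free* if overlapping members always have union $X$. It is *nontrivial* if some member and its complement each have at least two points. Such a family defines a nontrivial D-relation: $D(x,y;z,w)$ holds when some member, or some singleton, contains one pair and is disjoint from the other.

**Lemma 2.1.** *Suppose a 2-transitive group preserves a nontrivial cross-free family. If the resulting D-relation is not proper, then*
$$B(z;x,y)\iff z\in\{x,y\}\ \text{ or }\ \neg\exists t\ne z\ D(x,y;z,t)$$
*is a nontrivial B-relation.*

*Proof.* Add singletons and complements to the family. It remains cross-free, so two members that meet and both omit $z$ are nested. Hence $\neg B(z;\cdot,\cdot)$ is an equivalence relation on the points other than $z$.

For distinct $x,y,z$, 2-transitivity gives a member containing $x$ but not $z$, with at least two points on each side. Whichever side contains $y$, one of $B(z;x,y)$ and $B(x;z,y)$ fails. Thus $B$ is a B-relation. It is nontrivial because $D$ is not proper. ∎

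**Lemma 2.2.** *Let $G$ be 2-primitive.*

1. *$G$ preserves no nontrivial B- or C-relation.*
2. *Every proper subset with at least two points overlaps one of its translates.*
3. *If $G$ fixes a nonprincipal ultrafilter, it preserves no nontrivial D-relation and no circular order.*

*Proof.* (1) For a B-relation, the branches at $a$ form a $G_a$-congruence. For a C-relation, incomparability under $x<y\iff C(y;x,a)$ is a $G_a$-congruence. In either case, take distinct points satisfying the relation. One choice of $a$ among them shows that the congruence is not equality, and another shows that it is not universal. As $G$ is transitive, this contradicts 2-primitivity.

(2) Otherwise, "$y=z\ne x$, or some translate contains $y,z$ and omits $x$" defines a nontrivial C-relation.

(3) Given $D$, put $C(x;y,z)$ if $D(w,x;y,z)$ holds for almost all $w$. The D-axioms give the C-axioms. If $D(x,y;z,t)$ holds for distinct points, then one of $D(w,y;z,t)$ and $D(x,y;z,w)$ holds for almost all $w$. So $C$ is nontrivial, contradicting (1). In the same way, a circular order would give an invariant tournament, contradicting 2-transitivity. ∎

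## 3. The tree at a node

In this section we assume only (T1) and (T2), and allow $\Omega$ itself to be a node. The following consequences are immediate.

- **(N1)** In (T2), $P\supseteq Y\setminus Z$ and $Q\supseteq Z\setminus Y$. Also $Y\setminus P\subseteq Q$ and $Z\setminus Q\subseteq P$.
- **(N2)** Nodes separating the same three points are $\preceq$-comparable. In particular, the nodes below a given node form a chain.
- **(N3)** The union of two nodes that meet is a node. It is $\preceq$ both, unless one lies in a class of the other.

For a tree of partitions, Theorem B(1) follows. Given $Y$ and $Z$, choose for each a triple that it separates and a point that it omits. A node separating all these points lies below both, by (N2). By (T4), every node has a branching node strictly below it.

Nodes $Z,Z'\succ Y$ lie in the same *cone* above $Y$ if they have a common lower bound strictly above $Y$. Let $\Pi_Z$ be the partition of $Y$ into the classes of $Z$ and the set $Y\setminus Z$. It becomes finer as $Z$ descends. For a cone $v$, let $\Pi_v$ be the common refinement of all $\Pi_Z$ with $Z\in v$. Call its parts the *branches at $v$*.

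Each branch is a union of classes of $Y$, and each class of a node in $v$ is a union of branches at $v$. This is the coherence condition for trees of B-sets and D-sets in [8, 9, 11].

**Lemma 3.1.** *If there are at least two cones above $Y$, the branches form a nontrivial cross-free family on $\overline Y$. This applies to every branching node.*

*Proof.* Let $Z,Z'$ lie in different cones. We claim that
$$R\cup R'=Y\quad\text{for some }R\in\Pi_Z,\ R'\in\Pi_{Z'}.\tag{1}$$
If the nodes are disjoint, take their complements in $Y$. If $Z\subseteq Z'$, take $Y\setminus Z$ and the class of $Z'$ containing $Z$. If they overlap, their union is a common lower bound and is $\succeq Y$. It therefore equals $Y$, and (T2) applies.

Suppose branches $S,S'$ overlap without covering $Y$. They belong to different cones $v,v'$. Pick a point in each of the four regions cut out by $S,S'$. Cones are downward directed, so there are $Z\in v$ and $Z'\in v'$ such that $\Pi_Z,\Pi_{Z'}$ agree with $\Pi_v,\Pi_{v'}$ on these points. The sets in (1) then cover at most three of the four points, a contradiction.

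For nontriviality, take three points separated by some $Z'\in v'$. Choose $Z\in v\ne v'$ with $\Pi_Z$ agreeing with $\Pi_v$ on them. By (1), two of them lie in one branch at $v$. That branch contains at least two classes of $Y$. It also omits at least two, since $\Pi_v$ has at least three parts.

Finally, overlapping nodes with union $Y$ lie in different cones above $Y$. ∎

## 4. Recovering the tree from the group

Let $G$ be as in Theorem B. A Jordan set $U\subsetneq\Omega\setminus\{a\}$ is *pointed at $a$* if every Jordan set overlapping $U$ contains $a$.

**Lemma 4.1.** *Every finite subset of $\Omega\setminus\{a\}$ lies in a set pointed at $a$.*

*Proof.* There are Jordan sets properly contained in $\Omega\setminus\{a\}$, since a proper Jordan set omits at least two points. Join two of them when they overlap. Let $\mathcal C$ be a connected component of this graph. Its union $Z$ is a Jordan set.

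*Suppose $Z\ne\Omega\setminus\{a\}$.* Let $W$ be a Jordan set that omits $a$, meets $Z$, and is not contained in $Z$. It overlaps no member of $\mathcal C$, so contains every member that it meets. By connectedness it contains $Z$. Thus $Z$ is pointed at $a$.

Sets pointed at $a$ do not overlap each other. So "equal, or in a common set pointed at $a$" is a $G_a$-congruence, and it is universal by primitivity. The sets pointed at $a$ that contain a given point form a chain, and the lemma follows.

*Suppose $Z=\Omega\setminus\{a\}$.* We obtain a contradiction by finding a circular order. Colour the 2-subsets of $Z$ by their $G_a$-orbits. If $U,V\in\mathcal C$ overlap, the groups $G[U]$ and $G[V]$ show that all pairs $\{x,y\}$ with $x\in U$ and $y\in V\setminus U$ have one colour $c(U,V)=c(V,U)$.

If $V,V'$ both overlap $U$, then $c(U,V)=c(U,V')$. This is clear if they share a point outside $U$. Otherwise take $y\in V\setminus U$ and $y'\in V'\setminus U$. Either point can be moved into $U$ while the other is fixed, so $\{y,y'\}$ has both colours. Hence $c$ is constant.

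By primitivity, any pair can be translated to a pair $\{x,y\}$ with $x\in U_0$ and $y\notin U_0$, where $U_0\in\mathcal C$. Take a path $U_0,\dots,U_k$ in $\mathcal C$ in which only $U_k$ contains $y$. We can move $x$ into $U_{k-1}$ while fixing $y$. So every pair has colour $c$.

As $G_a$ is not 2-transitive, it therefore preserves a tournament. Suppose $x,y,z$ form a directed cycle. A Jordan set omitting $a$ that contains two of them must contain the third. After translating, there are overlapping $U,V\in\mathcal C$ with $x\in U\setminus V$ and $y\in V\setminus U$. Then $z\notin U\cup V$, although $U\cup V$ is a Jordan set containing $x,y$. This is impossible, so the tournament is a linear order.

Thus $G$ has two orbits on ordered triples of distinct points, interchanged by transposing the last two coordinates. Cyclic permutations of coordinates must preserve both orbits. Each orbit is then a circular order, contrary to hypothesis. ∎

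A *frame* of $Y$ is a pair $(U,V)$ of overlapping pointed sets with union $Y$. Call $Y$ a *node* if it has a frame, for now allowing $Y=\Omega$. Nodes are Jordan sets by (J1).

Put two points of $Y$ in the same *class* if no member of a frame of $Y$ contains exactly one of them. There are at least three classes, and each frame member is a union of at least two.

**Lemma 4.2.** *The partition of a node $Y$ is the greatest proper congruence of $G[Y]$. If $Y$ separates $x,y$, it has a frame $(U,V)$ with $x\in U\setminus V$ and $y\in V\setminus U$.*

*Proof.* The partition is invariant. Let $(U,V)$ be a frame. By (J2), a class of a congruence that meets both $U$ and $Y\setminus U$ contains $U$, and then also $V$. So every proper congruence refines the partition.

For the second statement, by symmetry we may assume $x\in U$ and $y\notin U$. Choose $g\in G[U]$ with $x\notin gV$, and use the frame $(U,gV)$. ∎

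**Lemma 4.3.** *If a Jordan set $W$ meets a node $Y$ and $W\not\subseteq Y$, then $Y\setminus W$ lies in a single class of $Y$.*

*Proof.* Otherwise there are $x,y\notin W$ and a frame with $x\in U\setminus V$ and $y\in V\setminus U$. Let $U$ be pointed at $a$ and $V$ at $b$. Then $a\in V\setminus U$ and $b\in U\setminus V$.

By symmetry, assume $W$ meets $U$. It then overlaps $U$, so contains $a$. Hence it overlaps $V$, so contains $b$.

Choose $g\in G[V]$ with $gy=a$. The Jordan set $gW$ omits $a$ and agrees with $W$ outside $V$. So it contains $b$, omits $x$, and is not contained in $Y$. It therefore overlaps $U$ while omitting $a$, a contradiction. ∎

**Verification of (T1).** Suppose $Z\subseteq Y$ does not lie in a class of $Y$. By (J2), it is a union of classes of $Y$. These form a proper $G[Z]$-congruence, so $Y\preceq Z$ by Lemma 4.2.

**Verification of (T2).** Let $Y,Z$ overlap. Lemma 4.3 gives a class $P\supseteq Y\setminus Z$ of $Y$ and a class $Q\supseteq Z\setminus Y$ of $Z$.

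Given $x\in Y\setminus P$, choose a frame member $U$ of $Y$ containing $P$ and omitting $x$. Since $U\ne P$, it meets $Z$, and it is not contained in $Z$. By Lemma 4.3, $Z\setminus U$ lies in one class of $Z$. This set contains $x$ and $Z\setminus Y$, so $x\in Q$. Thus $Y\cup Z=P\cup Q$.

Choose also a frame member $U'\supseteq Q$ of $Z$. Then $U,U'$ overlap and have union $Y\cup Z$, so this union is a node. Each of $U,U'$ meets two of its classes. By (T1), $Y\cup Z\preceq Y,Z$.

**Verification of (T3).** Nodes exist: if $U$ is pointed and $b\in U$, Lemma 4.1 gives a set pointed at $b$ that overlaps $U$.

First suppose $\Omega$ is not a node, and let $T$ consist of all nodes. Take a node $Y$, a point $b\in Y$, a frame member $U\ni b$ of $Y$, and a finite set $F$. Choose $W$ pointed at $b$ containing $F\setminus\{b\}$, a point of $U$, and a point outside $Y$.

Then $(U,W)$ is a frame of $Z=U\cup W$. Lemma 4.3 gives $Y\subseteq Z$, and (T1) gives $Z\preceq Y$. The node $Z$ contains $F$ and separates $b$ from each other point of $F$. Apply this once to obtain a node containing $F$, and then once for each $b\in F$. The resulting node separates $F$.

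Now suppose $\Omega$ is a node. Its classes are singletons by primitivity, so it is the least node. If it were the only node, the pointed sets would form a nontrivial cross-free family. If it had two cones above it, Lemma 3.1 would give such a family. Either alternative yields an invariant nontrivial D-relation.

So there is exactly one cone above $\Omega$, and we let $T$ be that cone. It is downward directed, so still satisfies (T1) and (T2). By 2-transitivity, every pair is separated by a member of $T$. Taking common lower bounds gives (T3).

In both cases **(T4)** follows from Lemma 2.2(2). The construction depends only on the family of Jordan sets, so the normaliser of $G$ preserves $T$.

**Lemma 4.4.** *If $Y$ is not maximal in $(T,\preceq)$, then $G[Y]$ is transitive on the ordered pairs separated by $Y$.*

*Proof.* Fix a frame $(U,V)$. The $G[Y]$-translates of $U$ and $V$ define a proper congruence, so they distinguish every separated pair. As in Lemma 4.2, each separated pair or its reverse can therefore be moved into $(U\setminus V)\times(V\setminus U)$. This product lies in one orbit. It remains to interchange the points of one separated pair.

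Take $Z\succ Y$ and points $p,q$ separated by $Z$. Choose a frame of $Y$ with $p\in U\setminus V$ and $q\in V\setminus U$. Since $Z\ne Y$, by symmetry we may choose $z\in U\setminus Z$.

Take $g\in G[Z]$ with $gq=p$. The set $gU$ omits $p$ and contains $z$. By Lemma 4.3 it also contains $q$. Using $G[U]$, then $g$, then $G[gU]$, we obtain
$$(q,p)\mapsto(q,z)\mapsto(p,z)\mapsto(p,q).\qquad∎$$

Together with Lemmas 2.1 and 3.1, this proves Theorem B(1)–(3). Part (4) is proved in the next section.

## 5. L-relations

Let $T$ be a tree of partitions and $L=L_T$. A node omitting $x$ and separating $y,z$ *witnesses* $L(x;y,z)$.

**Lemma 5.1.**

1. *The type of a triple separated by a node $Y$ depends only on its classes in $Y$.*
2. *Under the hypotheses of (L3), some node omits $x$, has $y,y'$ in one class, and has $z$ in another.*
3. *$L$ is an L-relation.*

*Proof.* (1) Suppose $Y$ separates $x,y,z$ and $Z$ witnesses $L(x;y,z)$. If $Y,Z$ overlapped, (N1) would put $y,z$ in one class of $Z$. So $Z\subseteq Y$, and $Y\preceq Z$ by (T1).

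(2) Take the union of witnesses for $L(x;y,z)$ and $L(x;y',z)$. By (N3), it is a node separating $z$ from $y$ or from $y'$. It omits $x$, so cannot separate $y,y'$.

(3) *Axiom (L1).* Witnesses for $L(x;y,z)$ and $L(y;x,z)$ would overlap, with $z$ in neither of the classes $P,Q$ of (T2).

*Axiom (L2).* A witness for $L(x;y,z)$ either omits $w$ or separates it from one of $y,z$.

*Axiom (L3).* Take $Y$ as in (2). A witness for $L(y;x,y')$ overlaps $Y$. By (N1) it has $x,z$ in one class, so it witnesses $L(y;z,y')$.

Conversely, let $Z$ witness $L(y;z,y')$. By (T1) it is not contained in $Y$, so it overlaps $Y$. The node $Y\cup Z$ separates $y,y'$, so contains $x$. By (N1), $x,z$ lie in one class of $Z$. Thus $L(y;x,y')$. The same arguments apply with $y,y'$ interchanged.

Finally, a witness for $L(z;y,y')$ would contain $x$ and overlap $Y$. By (N1) it could not separate $y,y'$.

*Axiom (L4).* Put $z_1=z$ and $z_2=z'$, and take corresponding nodes $Y_1,Y_2$ as in (2). Let $Z$ witness $L$ on $\{y,z_1,z_2\}$ in some order. By symmetry, it suffices to show that $y,y'$ both lie outside $Z$ or lie in one class of $Z$. Suppose not.

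Then $Z$ meets both $Y_i$. It contains one of the $z_i$, say $z_1$, so $Z\not\subseteq Y_1$ by (T1). The node $Y_1\cup Z\preceq Z$ separates $y,y'$. Hence $x\in Z$.

For each $i$, either $Y_i\subseteq Z$ or the two nodes overlap. In the second case, the class $P$ of $Y_i$ in (T2) must be the class of $y,y'$, so $z_i$ lies in the class of $x$ in $Z$. In both cases $z_i\in Z$. Hence the point omitted by $Z$ is $y$, and both $Y_i$ overlap $Z$. But then $z_1,z_2$ lie in one class of $Z$, a contradiction. ∎

### Defining the tree from L

An *apex* of a set $F$ is a point $x\notin F$ with $L(x;y,z)$ for all distinct $y,z\in F$. A *line* is a quadruple $(a,b,c,d)$ satisfying
$$L(b;a,c),\quad L(b;a,d),\quad L(c;a,d),\quad L(c;b,d).$$
The next lemma uses only (L1).

**Lemma 5.2.** *Partition a line into at least two parts. Suppose that $L(w;u,u')$ whenever $u\ne u'$ lie in one part and $w$ lies in another. Suppose also that the type of a triple meeting three parts depends only on those parts. Then all parts are singletons.*

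*Proof.* Neither $a$ nor $d$ is a middle within the line, so a part with two or more points contains both. It cannot contain exactly one of $b,c$, since $L(c;a,b)$ and $L(b;c,d)$ fail. The parts are therefore $\{a,d\},\{b\},\{c\}$. This gives $abc\equiv dbc$, which is false. ∎

**Proof of Theorem B(4).** For a line $\lambda=(a,b,c,d)$, Lemma 5.1(2) gives

- a node $Z$ omitting $b$, with $c,d$ in one class and $a$ in another;
- a node $Z'$ omitting $c$, with $a,b$ in one class and $d$ in another.

These nodes overlap. Conversely, every overlapping pair arises in this way. If $Z\cup Z'=P\cup P'$ as in (T2), choose $a\in Z\setminus P$, $b\in Z'\setminus Z$, $c\in Z\setminus Z'$ and $d\in Z'\setminus P'$.

We show that $Y=Z\cup Z'$ is exactly the set of points that are not apexes of $\lambda$. Since $Y\preceq Z,Z'$, it separates $\lambda$. So every point outside $Y$ is an apex.

Let $x$ be an apex. By (N3), some node omits $x$, contains $\lambda$, and separates two of its points. Choose such a node $W$ with as many classes meeting $\lambda$ as possible. If distinct $u,u'\in\lambda$ lie in one class, a witness for $L(x;u,u')$ must lie inside that class, by (N3) and maximality. So $L(w;u,u')$ for every $w$ outside the class. Lemmas 5.1(1) and 5.2 now show that $W$ separates $\lambda$.

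If $W$ overlapped $Z$, then (N1) would put $a,c$ in one class of $Z$. As $b\in W\setminus Z$, we conclude that $Z\subseteq W$. Likewise $Z'\subseteq W$, so $x\notin Y$.

Thus branching nodes are uniformly definable from lines. By Lemma 4.4, $Y$ separates two points exactly when they are the ends of a line defining $Y$. ∎

### Finite L-sets

A *split* of an L-set is a partition into sets $A,B$, each of size at least two, with the following property. For $a,a'\in A$ and $b,b'\in B$, the type of $aa'b$ does not depend on $b$, and the type of $abb'$ does not depend on $a$. The L-set is then determined by its smaller substructures $A\cup\{b\}$ and $B\cup\{a\}$.

**Proposition 5.3.** *Every finite L-set $X$ with at least four points has a split, or has a point $x$ that is an apex of $X\setminus\{x\}$.*

*Proof.* Let $L_x$ be the graph $L(x;\cdot,\cdot)$ on $X\setminus\{x\}$.

*Step 1: if $yz$ is an edge of $L_x$ and the vertex $w$ is adjacent to neither end, then $L(w;y,z)$ and $xwy\equiv xwz$.*

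The first assertion follows from (L2). If $L(y;x,w)$, then (L2) with the extra point $z$, together with (L1), gives $L(z;x,w)$. If $L(w;x,y)$ but not $L(w;x,z)$, then (L3) gives $wxz\equiv yxz$. This implies $L(x;w,z)$, which is false. Symmetry in $y,z$ completes the step.

*Step 2: $L_x$ has no induced path on four vertices.*

Suppose $y,z,y',z'$ is such a path. Step 1 and (L3) give $L(z';y,z)$, $L(y;y',z')$ and
$$zyy'\equiv xyy'\equiv xyz'\equiv xzz'\equiv y'zz'.$$
Apply (L2) to $L(z';y,z)$ with the extra point $y'$. It gives $L(y';y,z)$ or $L(z';y',z)$, so the displayed triples have their middle in the third position. Applying (L2) to $L(y;y',z')$ with the extra point $z$ puts it in the second position, a contradiction.

A connected graph with no such path has diameter at most two. If it is finite with at least two vertices, its complement is disconnected [15]. The complement also has no such path.

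If $L$ is empty, the proposition is clear. Otherwise choose $x$ and a connected component $Y$ of $L_x$ with $|Y|$ as large as possible.

*Step 3: if $|X\setminus Y|\ge2$, then $Y,X\setminus Y$ is a split.*

For $w\notin Y\cup\{x\}$, Step 1 shows that $L_w$ contains all edges of $L_x$ on $Y$. By maximality, $Y$ is a component of $L_w$. By symmetry, all the graphs $L_w$ with $w\notin Y$ agree on $Y$.

For distinct $w,w'\notin Y$, Step 1 and connectedness show that the type of $ww'y$ is independent of $y\in Y$. If $y,y'\in Y$ are adjacent, every $w\notin Y$ is the middle of $wyy'$. If they are not, they have a common neighbour $z$, and $wyy'\equiv zyy'$ by (L3).

*Step 4: the case $Y=X\setminus\{x\}$.*

If $L_x$ is complete, then $x$ is an apex. Otherwise let $P$ be a component of its complement with $|P|\ge2$. The set $Y\setminus P$ is nonempty, and each of its points is adjacent to all of $P$. We show that $P,X\setminus P$ is a split.

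For distinct $z,z'\notin P$, the type of $yzz'$ is independent of $y\in P$. This is clear if $x\in\{z,z'\}$. Otherwise apply (L4) along non-edges in $P$.

It remains to prove $zyy''\equiv xyy''$ for distinct $y,y''\in P$ and $z\in Y\setminus P$. For nonadjacent $y,y''$ this is (L3). For adjacent ones, choose a common non-neighbour $y'\in P$. Step 1 and (L3) give $L(y';y,y'')$ and
$$zy'y\equiv xy'y\equiv xy'y''\equiv zy'y''.$$
If $y'$ is not the middle of these four triples, (L2) gives $L(z;y,y'')$, as required. If it is, then in $L_{y'}$ the nonadjacent points $x,z$ are both adjacent to $y$ and $y''$, and (L4) applies. ∎

**Proof of Theorem C.** The first statement is Lemma 5.1(3). Let $X$ be a finite L-set, assumed total if $L_T$ is total. We embed $X$ in $\Omega$ by induction on its size. The case $|X|\le3$ is clear.

If $x$ is an apex of $X\setminus\{x\}$, embed $X\setminus\{x\}$, separate its image by a node, and send $x$ outside that node.

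If $A,B$ is a split, embed $A\cup\{b\}$ and $B\cup\{a\}$, and take a node $Y$ separating both images. Let $Z=gY$ overlap $Y$, with $Y\cup Z=P\cup Q$. Use $G[Y]$ to move the first image so that $b\in P$. Use $g$ and $G[Z]$ to move the second so that $a\in Q$. Then
$$A\subseteq Y\setminus P\subseteq Q,\qquad B\subseteq Z\setminus Q\subseteq P.$$
By Lemma 5.1(1), $A\cup B$ is a copy of $X$. ∎

For example, Theorem B applies to the groups of $M_B$ and $M_D$ [8, 9]. Each group is transitive on 3-sets, and the stabiliser of a 3-set induces just the transposition fixing its middle [7, §2]. So their ternary relations coincide with $L_T$ and are total. By Theorem C and ω-categoricity, $(M_B,L)$ and $(M_D,L)$ embed in each other.

## 6. Proof of Theorem A

### Limits of betweenness relations and D-relations

The definition [3, Definition 2.1.9] provides a strictly monotone chain of Jordan sets $Y_i$, with no largest member and with union $\Omega$. We use these parts of it.

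- $G[Y_i]$ has a unique maximal proper congruence $\rho_i$ on $Y_i$. It acts 2-transitively on $Y_i/\rho_i$ and preserves a nontrivial betweenness relation or D-relation there, respectively.
- If $Y_j\subseteq Y_i$, then $\rho_i$ restricted to $Y_j$ refines $\rho_j$.
- $H=\bigcup_iG[Y_i]$ is a Jordan group that is 2-primitive but not 3-transitive.
- Each $g\in G$ maps all sufficiently large $Y_i$ to members of the chain.

The last condition makes $H$ normal in $G$. An ultrafilter containing all the sets $\Omega\setminus Y_i$ is nonprincipal. It is fixed by $H$, since each element of $H$ fixes one of these sets pointwise. By Lemma 2.2(3), Theorem B applies to $H$. Its tree $T$ is $G$-invariant, as required.

**Proposition 6.1.** *For a limit of betweenness relations, every sufficiently large $Y_i$ is a branching node of $T$ with partition $\rho_i$. For distinct classes $x,y,u$, the given relation $B(y;x,u)$ holds exactly when no non-maximal node above $Y_i$ contains $y$ and omits $x,u$.*

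Thus the $G$-translates of these sets form an invariant semilinear order, with an invariant assignment of betweenness relations.

*Proof.* Fix $j$ and $\rho_j$-inequivalent points $p,q\in Y_j$. Let $Z$ be a branching node separating them. By Lemma 4.3, all large $Y_i$ contain $Z\setminus P$ for a fixed class $P$. Choose $h\in H[Z]$ moving $P$. All large $Y_i$ are $h$-invariant, so contain $Z$.

Take $i$ large enough that $Y_j\subseteq Y_i$ and $Z\subsetneq Y_k\subsetneq Y_i$ for some $k$. By (J2), $Z$ and $Y_k$ are unions of $\rho_i$-classes. We work in $Y_i/\rho_i$, where $Z$ omits at least two points.

Let $Z'\subseteq Y_i$ be any non-maximal node that is a union of at least two $\rho_i$-classes. Then
$$y\in Z',\quad x,u\notin Z'\quad\Longrightarrow\quad\neg B(y;x,u).\tag{2}$$
Otherwise all of $Z'$ lies between $x$ and $u$, so $H[Z']$ preserves a linear order on $Z'/\rho_i$. But it interchanges two of these classes, by Lemmas 4.2 and 4.4.

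Pick $y\in Z$ and $x\notin Z$. By 2-transitivity there are $x'\ne y$ with $B(y;x,x')$, and $g\in G[Y_i]$ fixing $y$ and sending $x$ to $x'$. Every $u$ satisfies $B(y;x,u)$ or $B(y;u,x')$. By (2), $Y_i=Z\cup gZ$. So $Y_i$ is a branching node, and its partition is $\rho_i$ by Lemma 4.2.

One direction of the description of $B$ is (2). For the other, take distinct $w_0,w_1\notin Z$. By (J2), either $Z$ lies in one branch of $B$ at $w_1$, or it is a union of branches there. In the second case it lies in the branch at $w_0$ containing $w_1$. So $Z$ lies in a single branch at some point.

If $\neg B(y;x,u)$, then (B4) gives $w\ne y$ such that the branch at $w$ containing $y$ omits $x,u$. By 2-transitivity, some $G[Y_i]$-translate of $Z$ contains $y$ and lies in this branch. ∎

### Limits of Steiner systems

By [3, Definition 2.1.10], $G$ is $n$-transitive but not $(n+1)$-transitive for some $n\ge3$. There is a chain of sets $X_j$ with union $\Omega$ whose complements are Jordan sets. Each $g\in G$ maps all sufficiently large $X_j$ to members of the chain.

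Call a Jordan set *large* if it contains some $\Omega\setminus X_j$. This notion is $G$-invariant, and any two large Jordan sets meet. For an $n$-set $A$, let $\Omega\setminus\langle A\rangle$ be the union of the large Jordan sets disjoint from $A$. This union is itself a large Jordan set, so (S2) holds. Also $\langle A\rangle\ne A$, as $G$ is not $(n+1)$-transitive. So (S1) holds.

Let $|B|=n-1$ and $x\notin B$, and write $Bx$ for $B\cup\{x\}$. The pointwise stabiliser of $Bx$ is transitive on $\Omega\setminus\langle Bx\rangle$. Hence $x\in\langle By\rangle$ holds either for all $y\notin\langle Bx\rangle$ or for none. By $n$-transitivity, the same alternative holds for all $B,x$.

The first alternative gives (S3), and so a Steiner tower. In the second, $y\in\langle Bx\rangle\setminus B$ implies $\langle By\rangle=\langle Bx\rangle$. Exchanging one point at a time gives $\langle A'\rangle=\langle A\rangle$ whenever $A'\subseteq\langle A\rangle$. The flats are then the blocks of a nontrivial Steiner system. This proves Theorem A. ∎

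A tower also gives an invariant semilinear order. Suppose flats $X,X'$ contain a common $(n-1)$-set $B$, and $y\in X'\setminus X$. By (S2) and (S3), every $z\in X\setminus B$ lies in $\langle By\rangle\subseteq X'$. So the flats containing $B$ form a chain. Its union is $\Omega$, so every flat lies in one of its members.

## 7. Proof of Theorem D

We adapt Adeleke's iterated construction [2], as described in [11, §6], starting from a full symmetric group.

### One step of the construction

Fix a countable B-set with the following properties: any three points have a median, there is a third point between any two, and every point has infinitely many branches. The betweenness relation of the semilinear order $K$ in [11, §2] is an example.

Order a branch at $u$ by $x\le y\iff B(x;u,y)$. The branch is then a meet-semilattice whose maximal chains are isomorphic to $\mathbb Q$.

Let $J$ be a 2-transitive group on a countably infinite set $X$. Let $X^+$ be a copy of our B-set. At each point, label the branches bijectively by $X$. An automorphism of $X^+$, or an order isomorphism between two branches, induces a permutation of labels at each point of its domain. Call the map *admissible* if all these permutations lie in $J$. Let $J^+$ be the group of admissible automorphisms.

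**Lemma 7.1.** *Given branches $U,U'$ and points $x\in U$, $x'\in U'$, there is an admissible isomorphism $U\to U'$ sending $x$ to $x'$.*

*Proof.* Choose maximal chains through $x$ and $x'$, and an isomorphism between them sending $x$ to $x'$. At each point of the first chain, use 2-transitivity to choose an element of $J$ matching the labels of the two directions along the chains. These elements pair off the remaining branches, which partition the complements of the chains.

Repeat this in each pair of remaining branches. On each side, now choose the chain through the earliest point of the branch in a fixed enumeration of $X^+$. Every point of $U$ and $U'$ is reached after finitely many rounds. The union of the maps is the required isomorphism. ∎

Gluing such maps gives two properties.

- **(P1)** Every branch is a Jordan set for $J^+$.
- **(P2)** Suppose $x_1,\dots,x_k$ lie in distinct branches at $v$, and $x'_1,\dots,x'_k$ lie in distinct branches at $v'$. If the two tuples of labels are in one $J$-orbit, then $(v,x_1,\dots,x_k)$ and $(v',x'_1,\dots,x'_k)$ are in one $J^+$-orbit.

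In particular, $J^+$ is 2-transitive.

Choose a root $r\in X^+$, a branch $U$ at $r$, and a point $k\in U$. For each $x\in X$, choose an admissible isomorphism $\varphi_x$ from $U$ to the branch at $r$ labelled $x$. Identify $x$ with $\varphi_x(k)$.

Extend each $\sigma\in\mathrm{Sym}(X)$ to $X^+$ by fixing $r$ and sending $\varphi_x(y)$ to $\varphi_{\sigma x}(y)$. The extension preserves betweenness. It induces $\sigma$ on the labels at $r$, and an element of $J$ at every other point. In particular, this embeds $J$ in $J^+$.

### The group

Let $X_0$ be countably infinite and $H_0=\mathrm{Sym}(X_0)$. Put $X_{m+1}=X_m^+$, with root $r_{m+1}$, and $H_{m+1}=H_m^+$. Then $H=\bigcup_mH_m$ acts 2-transitively on the countable set $\Omega=\bigcup_mX_m$.

We assign a *level*, and possibly a *middle*, to each triple of distinct points. Triples in $X_0$ have level 0 and no middle. If a triple in $X_{m+1}$ contains its median, that point is its middle and its level is $m+1$. Otherwise it lies in three branches at its median, and inherits its level and middle from their labels.

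These definitions are compatible with the inclusions and are $H$-invariant. By (P2) and induction:

- **(P3)** The ordered triples of level 0 form one $H$-orbit. For each $m\ge1$, so do the ordered triples of level $m$ with the middle first.

For $n\ge0$, define
$$L_n(x;y,z)\iff\text{$x$ is the middle of $\{x,y,z\}$ and the level exceeds $n$.}$$
Put $G_n=\mathrm{Aut}(\Omega,L_n)$. This is a proper closed subgroup of $\mathrm{Sym}(\Omega)$ containing $H$.

**Lemma 7.2.** *$G_n$ is a proper subgroup of $G_{n+1}$.*

*Proof.* For the inclusion, we show that
$$L_{n+1}(x;a,d)\iff\text{there is an $L_n$-line $(a,b,c,d)$ with $L_n$-apex $x$.}$$
For the forward direction, (P3) lets us assume $x=r_{m+1}$ and $a,d\in X_m$, where $m>n$. Choose $b,c$ in order between $a,d$ in $X_m$.

For the converse, we prove that if $x$ is an $L_0$-apex of an $L_0$-line $(a,b,c,d)$, then $\{x,a,d\}$ has greater level than $\{a,b,d\}$. Use induction on $m$ such that all five points lie in $X_m$. The case $m=0$ cannot occur.

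If the line meets several branches at $x$, put $v=x$. Otherwise let $v$ be the meet of its four points in their branch at $x$. The point $v$ is not one of the four, since it would then be the middle of a triple containing $x$. So the line meets at least two branches at $v$, and none of those branches contains $x$.

Suppose two of its points $u,u'$ lie in one branch at $v$, and a third point $w$ lies in another. The triples $wuu'$ and $xuu'$ have the same median, and $w,x$ lie in one branch at that median. Hence $L_0(w;u,u')$. By Lemma 5.2, the four points lie in four different branches at $v$.

If $v=x$, then $\{x,a,d\}$ has level $m$ and $\{a,b,d\}$ has smaller level. Otherwise, replace all five points by their labels at $v$ and apply induction.

For strictness, $L_{n+1}$ is empty on $X_{n+1}$. By induction on $m$, the extension to $X_m$ of any permutation of $X_{n+1}$ preserves $L_{n+1}$. Some of these permutations do not preserve $L_n$. ∎

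**Lemma 7.3.** *$H$ is 2-primitive and has a Jordan set with infinite complement.*

*Proof.* Suppose an $H_a$-congruence relates distinct $y,z$. Take any $m$ with $a,y,z\in X_m$, and put $r=r_{m+1}$. By (P1), the class of $y$ contains the whole branch at $r$ containing $y$. In particular, it contains a point $y'$ strictly between $r$ and $y$.

For every $u\in X_m\setminus\{a\}$, (P3) puts $(y',a,y)$ and $(r,a,u)$ in one orbit. So all such $u$ are related to $r$. As $m$ can be arbitrarily large, the congruence is universal.

Let $\Gamma_0=X_0$, and let $\Gamma_{m+1}$ be the union of the branches at $r_{m+1}$ with labels in $\Gamma_m$. Elements supported in $\Gamma_m$ extend to elements supported in $\Gamma_{m+1}$. By (P1) and induction, $\Gamma_m$ is a Jordan set for $H_m$. Hence $\bigcup_m\Gamma_m$ is a Jordan set for $H$. It omits every $r_m$. ∎

**Lemma 7.4.** *$H$ preserves no structure in cases 1–3 of the Adeleke–Macpherson theorem, and no Steiner tower.*

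*Proof.* Case 1 is excluded because $H$ induces $\mathrm{Sym}(X_0)$ on $X_0$. Semilinear orders are excluded by 2-transitivity. Each element of $H$ fixes all but finitely many $r_m$, so $H$ fixes any nonprincipal ultrafilter containing $\{r_1,r_2,\dots\}$. Lemma 2.2 excludes the rest of case 2.

Suppose $H$ preserves a Steiner tower of rank $n$, or a nontrivial Steiner system in which each $n$-set $A$ lies in a unique block $\langle A\rangle$. Fix a flat or block $S$. For every $(n+1)$-set $E\subseteq S$,
$$e\in\langle E\setminus\{e\}\rangle\subseteq S\quad\text{for all but at most one }e\in E.\tag{3}$$
For towers this follows from (S2) and (S3). Whenever the membership in (3) holds, $S$ contains the orbit of $e$ under the pointwise stabiliser of $E\setminus\{e\}$.

Take any $m$ such that $X_m$ contains $n+1$ points of $S$. By (3) and (P1), $S$ contains a branch $V$ of $X_{m+1}$ at $r_{m+1}$, and a point $e\in X_m\setminus V$. Choose $y\in V$, and let $W$ be the branch at $y$ containing $e$. All other branches at $y$ lie in $V$, and $V\cup W=X_{m+1}$.

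Choose $n$ points in distinct further branches at $y$. We can arrange that their labels, together with the label of $W$, form an $H_m$-translate of a subset of $X_0$. These points and $e$ form a set $E\subseteq S$ on which $H$ induces the full symmetric group, by (P2).

By symmetry, (3) has no exception for this $E$. So $W\subseteq S$ by (P1), and $X_{m+1}\subseteq S$. This holds for all large $m$, contradicting $S\ne\Omega$. ∎

### Completion of the proof

Let $G$ be a proper closed subgroup of $\mathrm{Sym}(\Omega)$ containing $G_0$, and hence $H$. It is not highly transitive, since highly transitive groups are dense. By Lemma 7.3, it is a primitive Jordan group. The Adeleke–Macpherson theorem, Theorem A and Lemma 7.4 show that $G$ preserves a nonempty L-relation $L$.

We identify $L$ using (P3). On a triple of level 0, the group $H$ induces all permutations, so the triple has no $L$-middle. On a triple of positive level, $H$ interchanges the two points other than its middle. So its $L$-middle, if it has one, is its middle. Thus there is a nonempty set $I$ of positive integers such that
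$$L(x;y,z)\iff\text{$x$ is the middle of $\{x,y,z\}$ and the level lies in $I$.}$$

Let $m\in I$, and choose $x,y,z\in X_m$ of level $m$ with $L(x;y,z)$. The point $w=r_{m+1}$ is the middle of every triple that it forms with two points of $X_m$. Hence $L(x;w,z)$ and $L(x;y,w)$ fail. Axiom (L2) gives $L(w;y,z)$, so $m+1\in I$.

Therefore $L=L_n$ for some $n$. By Lemma 7.2,
$$G\le G_n<G_{n+1}<\mathrm{Sym}(\Omega).$$
So $G$ is not maximal-closed, and Theorem D follows. ∎

The group $G_0$ has infinitely many orbits on triples. The Macpherson–Neumann question restricted to oligomorphic groups is not settled here.
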